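\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sus}{\mathfrak{s}}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\alt}{alt}

\title{Flat complex hyperbolic bundles over 3-manifolds and the third homology of $\SU(n,1)$}
\author{Claude}
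\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

The secondary classes of S. S. Chern, J. Simons and J. Cheeger (\cite{cs,chs}) attach a number to a flat $G$-bundle over a closed oriented 3-manifold. This number depends only on the bordism class of the flat bundle. The bordism classes form the group $H_3(G)$, the third integral homology of $G$ made discrete, so every invariant of Chern-Simons type factors through this group.

In real hyperbolic geometry the group is known. By the work of S. Bloch, D. Wigner, J. Dupont, C.-H. Sah and A. Suslin, $H_3(\SL(2,\C))$ is the indecomposable part $K_3^{\ind}(\C)$ of $K_3(\C)$, see \cite{ds,sah3,book}. W. Neumann presented $H_3(\mathrm{PSL}(2,\C))$ by flattened ideal tetrahedra and deduced his formula for the Chern-Simons invariant (\cite{neumann}). J. March\'e gave a geometric proof of that formula in \cite{marche}, where he names the extension to complex hyperbolic geometry as his motivation and leaves it open. Simplicial invariants in that setting have been constructed by E. Falbel and Q. Wang (\cite{fw}) and, for $\SL(m,\C)$, in \cite{bfg,gtz}. The invariants of \cite{bfg,gtz} see a flat $\SU(2,1)$-bundle only through its complexification. To my knowledge it was not known whether they miss anything, because $H_3(\SU(2,1))$ had not been computed. The results of \cite{sah1,dps} on unitary groups concern $H_2$, and stability in a range which excludes this case. See \cite{bbd} for real hyperbolic groups and \cite{bravo} for recent work on $\SU_3$.

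This article computes the group. We prove that for every $n\ge2$ complexification embeds $H_3(\SU(n,1))$ in $K_3(\C)$, and that
$$H_3(\SU(n,1))\simeq K_3^{\ind}(\R)\oplus K_3^M(\C)^-,$$
where the last term is the part of Milnor K-theory on which complex conjugation acts by $-1$ (Theorem \ref{main}). The coefficients are the integers and no torsion is neglected. Thus a flat $\PU(n,1)$-bundle over a closed oriented 3-manifold, such as the holonomy bundle of a spherical CR structure, bounds exactly when its complexification does. For $\SU(n,1)$-bundles with algebraic holonomy, the Chern-Simons invariants of the Galois conjugates are a complete set of bordism invariants, and the simplicial formula of \cite{gtz} computes them. We prove nothing new about $K_3(\C)$ itself.

The main idea is to push every 3-cycle into the stabilizer of a complex geodesic. We use configurations of points at infinity as in \cite{ds,fw}, but we keep the degenerate ones. It turns out that the 5-term relation reduces every tetrahedron to tetrahedra having three vertices on a chain. The stabilizer carries two families of classes which are invisible in $K_3(\C)$. We kill the first by a computation with symbols and the second by an explicit family of 4-cycles.

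Section 2 lists the results that we quote and Section 3 sets up the complexes of configurations. The reduction of tetrahedra, on which everything rests, is Section 4. Section 5 draws its homological consequences. In Section 6 we state the theorem, establish the two families of relations and give an example.

\section{Generalities on group homology}

All groups are discrete and homology has integer coefficients. For commuting elements $g_1,\dots,g_k$ we write $g_1\wedge\dots\wedge g_k$ for the class of the corresponding $k$-torus. If $x\in H_2(N)$ and $g$ centralizes $N$, then $x\times g$ is the product class in degree 3. The exponents $\pm$ denote the eigenspaces of complex conjugation. Since $S^1$ is divisible, $H_2(S^1)=\Lambda^2S^1$ is a $\Q$-vector space.

\subsection{Known results}
We use the following facts.
\begin{itemize}
\item[(F1)] The groups $K_2(\C)$ and $K_3^M(\C)$ are uniquely divisible (\cite{bt}).
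\item[(F2)] For $m\ge2$ one has $H_2(\SL(2,\C))=H_2(\SL(m,\C))=K_2(\C)$, and the class $\diag(a,a^{-1})\wedge\diag(b,b^{-1})$ corresponds to $2\{a,b\}$. The Euler number and complexification give an isomorphism $H_2(\SL(2,\R))\simeq\Z\oplus K_2(\C)^+$ (\cite{sw,dps}).
\item[(F3)] There is a homomorphism $\sus:H_3(\GL(3,\C))\to K_3^M(\C)$ whose kernel is the image of $H_3(\GL(2,\C))$ and which sends $\diag(a,1,1)\wedge\diag(1,b,1)\wedge\diag(1,1,c)$ to $\{a,b,c\}$ (\cite{suslin}). It induces an exact sequence
$$0\to H_3(\SL(2,\C))\to H_3(\SL(3,\C))\to K_3^M(\C)\to0,$$
and $H_3(\SL(3,\C))=H_3(\SL(m,\C))=K_3(\C)$ for $m\ge3$ (\cite{sah3,ht}).
\item[(F4)] The group $H_3(\SL(2,\R))=K_3^{\ind}(\R)$ maps isomorphically onto the elements of $H_3(\SL(2,\C))=K_3^{\ind}(\C)$ fixed by conjugation (\cite{ps,sah3,ms}, see also \cite{mm}).
\item[(F5)] The diagonal circle induces a surjection $H_2(S^1)\to H_2(\SU(2))$. This is due to J. Mather, see \cite{ad,sah1}.
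\item[(F6)] The Chern-Simons class $CS:K_3(\C)\to\C/\Z$ is injective on torsion (\cite{book}). If $F$ is a number field, an element of $K_3(F)$ is torsion as soon as the imaginary part of $CS$ vanishes on it for every embedding $F\to\C$ (\cite{borel}).
\end{itemize}

\subsection{Semi-direct products}
\begin{lemma}\label{split}
Let $P=N\rtimes Q$, where $N$ is perfect and $Q$ acts on $N$ by inner automorphisms. Let $Z\subset P$ be a subgroup which centralizes $N$ and maps onto $H_1(Q)$. Then the inclusions give $H_2(P)=H_2(N)\oplus H_2(Q)$. The group $H_3(P)$ is generated by the images of $H_3(N)$ and $H_3(Q)$ and by the classes $x\times g$ with $x\in H_2(N)$, $g\in Z$.
\end{lemma}
\begin{proof}
In the spectral sequence $H_p(Q,H_q(N))\Rightarrow H_{p+q}(P)$ the coefficients are trivial modules and the row $q=1$ is zero. No differential leaves the row $q=0$, as the extension splits. Finally $E^2_{1,2}=H_1(Q)\otimes H_2(N)$, and comparison with $N\times Z$ shows that the classes $x\times g$ represent generators of this term.
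\end{proof}

\section{Configurations at infinity}

\subsection{Chains and the Cartan invariant}
Let $n\ge2$ and let $e_0,\dots,e_n$ be an orthogonal basis of $\C^{n,1}$, where $e_0$ has norm $-1$ and the other vectors have norm $1$. Put $G=\SU(n,1)$. The set $X$ of isotropic lines is identified with the unit sphere of $\C^n$ by $x\mapsto\hat x=e_0+x$. A {\it chain} is the set of points of $X$ in a subspace of signature $(1,1)$. Two distinct points lie on a unique chain. Points are {\it collinear} if they lie on a chain, and {\it coplanar} if they lie in a subspace of signature $(2,1)$.

Put $\theta(x,y)=\arg(1-x\cdot\bar y)\in(-\frac\pi2,\frac\pi2)$ for $x\ne y$, and $\theta(x,x)=0$. The Cartan invariant
$$\A(x,y,z)=\theta(x,y)+\theta(y,z)+\theta(z,x)$$
is an alternating $G$-invariant cocycle. On triples of distinct points it is the argument of $-\langle\hat x,\hat y\rangle\langle\hat y,\hat z\rangle\langle\hat z,\hat x\rangle$ and it separates the orbits. On a chain it is $\frac\pi2$ times the orientation cocycle (\cite{goldman}, Chapter 7).

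The group $G$ is transitive on the pairs $(x,\ell)$ formed by a point and a chain containing it, and also on the pairs $(d,\ell)$ with $d\notin\ell$. We fix
$$\ell_0=\{[e_0+ue_1],\ u\in S^1\},\qquad d_0=[e_0+e_2].$$
Put $\rho=-e^{-2i\A}$. For $u\ne u'$ one computes
\begin{equation}\label{rho}
\rho([e_0+ue_1],[e_0+u'e_1],d_0)=u'/u.
\end{equation}
The stabilizer of $\ell_0$ is $L=N\rtimes Q$. Here $N=\SU(1,1)\simeq\SL(2,\R)$ acts on $e_0,e_1$, and $Q=\{\diag(\det B^{-1},1,B),\ B\in\U(n-1)\}$. Lemma \ref{split} applies to $L$, with $Z$ the group of the matrices
$$\zeta(u)=\diag(u,u,u^{-2},1,\dots,1),\qquad u\in S^1.$$
The stabilizer of $(d_0,\ell_0)$ is the group $S$ of all $\diag(\lambda,\mu,\lambda,B)\in G$ with $B\in\U(n-2)$. It acts transitively on $\ell_0$ through $\mu/\lambda$. We call $S_0$ the kernel of this action.

\subsection{Three complexes}
For a non-empty set $Y$, let $C_k(Y)$ be the free abelian group on $Y^{k+1}$, with the usual boundary. Repetitions are allowed. This complex is a resolution of $\Z$.

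\begin{definition}
We put $C=C(X)$. The subcomplex $D\subset C$ is spanned by the collinear tuples. The subcomplex $J\supset D$ is spanned by the tuples $(x_0,\dots,x_k)$ such that $x_1,\dots,x_k$ are collinear.
\end{definition}

We write $H_*^G$ for the hyperhomology of a complex of $G$-modules, so that $H_*^G(C)=H_*(G)$ and $H_*^L(C(\ell_0))=H_*(L)$.

\begin{proposition}\label{relative}
The inclusion $C(\ell_0)\subset D$ induces an isomorphism $H_*(L)\to H_*^G(D)$. Hence $H_*(G,L)=H_*^G(C/D)$.
\end{proposition}
\begin{proof}
Let $C^0(Y)$ be the span of the constant tuples, a resolution of $\Z[Y]$. The complex $D/C^0(X)$ is induced from the $L$-complex $C(\ell_0)/C^0(\ell_0)$. By Shapiro's lemma and the five lemma, it is enough to show that $H_*(P\cap L)\to H_*(P)$ is bijective, where $P$ is the stabilizer of a point of $\ell_0$.

One has $P=V\rtimes M$ and $P\cap L=V_0\rtimes M$, where $V$ is the Heisenberg group, $V_0$ its center and $M$ the subgroup fixing a second point of $\ell_0$. Some central element $t\in M$ acts by $2$ on $V/V_0$ and by $4$ on $V_0$. For $q>0$, the group $H_q(V)$ has a finite filtration whose quotients are $\Q$-vector spaces on which $t$ acts by positive powers of $2$. So $t-1$ is invertible on $H_p(M,H_q(V))$. It also acts as zero there, being induced by a central element, and these groups vanish. This is the ``center kills'' argument of \cite{ds,djs}. It applies to $V_0$ too, so both $P$ and $P\cap L$ have the homology of $M$.
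\end{proof}

\section{The reduction of a tetrahedron}

\begin{proposition}\label{key}
Let $T:X^4\to\Q/\Z$ be a $G$-invariant function satisfying the 5-term relation
$$\sum_{i=0}^4(-1)^iT(x_0,\dots,\widehat{x_i},\dots,x_4)=0.$$
Suppose that $T$ vanishes whenever its last three arguments are collinear. Then $T=0$.
\end{proposition}

The proof takes the rest of this section. The stabilizer in $G$ of a subspace of signature $(k,1)$ acts on its points through the whole of $\PU(k,1)$. Note also that $T$ vanishes when two of its last three arguments are equal.

\subsection{Antisymmetry}
The 5-term relations for $(x,x,x,z,t)$ and $(x,y,z,t,z)$ give
$$T(x,x,z,t)=0,\qquad T(x,y,t,z)=-T(x,y,z,t).$$
We claim that $T(x,y,x,z)=0$. We may suppose that $x,y,z$ are not collinear and work in their span. As $\A(x,y,z)=\A(y,z,x)$, there is $g\in\PU(2,1)$ with $gx=y$, $gy=z$, $gz=x$. The stabilizer of three non-collinear points is trivial, so $g^3=1$. The chain $\sum_{i=0}^2(1,g,g^{i+1},g^{i+2})$ is a 3-cycle of the cyclic group $\langle g\rangle$. Therefore $\sum_iT(p,gp,g^{i+1}p,g^{i+2}p)$ does not depend on $p$. Having finite order, $g$ is diagonal in an orthogonal basis and preserves a chain. Taking $p$ on this chain shows that the sum is zero. Taking $p=x$ gives $T(x,y,z,x)=0$, which proves the claim.

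The relations for $(x,y,z,y,t)$ and $(x,y,x,z,t)$ now read $T(x,z,y,t)=-T(x,y,z,t)$ and $T(y,x,z,t)=-T(x,y,z,t)$. So $T$ is antisymmetric, and it vanishes as soon as any three arguments are collinear.

Consequently, if $a,b,e$ are collinear then
\begin{equation}\label{add}
T(a,b,c,d)+T(b,e,c,d)=T(a,e,c,d),
\end{equation}
and likewise in the last two arguments. If a chain through $a,b$ meets a chain through $c,d$ at $y$, we can expand $T(a,b,c,d)$ into terms in which $y$ appears twice. Thus
\begin{equation}\label{meet}
T(a,b,c,d)=0\quad\text{if the chains $(ab)$ and $(cd)$ meet.}
\end{equation}

\subsection{Coplanar points}
Let $\ell,\ell'$ be disjoint chains in $\C^{2,1}$. Their subspaces meet in the line of a vector $v_0$ of norm $\epsilon=\pm1$. In these two subspaces choose vectors $v,v'$ orthogonal to $v_0$, of norm $-\epsilon$, with $\langle v,v'\rangle=-\epsilon r$ and $r\ge0$. They form a basis of the non-degenerate space $v_0^\perp$, so $r\ne1$. For $a,b,c,d\in S^1$ put
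$$F(a,b;c,d)=T([v_0+av],[v_0+bv],[v_0+cv'],[v_0+dv']).$$
We have to show that $F=0$. Multiplying $v,v'$ by $u\in S^1$, or exchanging them, is an isometry. Hence
$$F(ua,ub;uc,ud)=F(a,b;c,d)=F(c,d;a,b).$$

Let $I$ be the augmentation ideal of the ring $\Z[S^1]$. By \eqref{add} and the first symmetry, there is a homomorphism $I\otimes_{\Z[S^1]}I\to\Q/\Z$ sending $([b]-[a])\otimes([\bar d]-[\bar c])$ to $F(a,b;c,d)$. The kernel of the multiplication $I\otimes_{\Z[S^1]}I\to I$ is $H_2(S^1)=\Lambda^2S^1$, where $u\wedge w$ corresponds to
$$([u]-1)\otimes([w]-1)-([w]-1)\otimes([u]-1).$$
By the second symmetry our homomorphism has the same value on $u\wedge w$ and on $\bar w\wedge\bar u=-u\wedge w$. As $\Lambda^2S^1$ is divisible, it vanishes on this kernel. So it factors through $I^2$, and then extends to $\Z[S^1]$. This gives a function $f:S^1\to\Q/\Z$ with
\begin{equation}\label{potential}
F(a,b;c,d)=f(b/d)-f(a/d)-f(b/c)+f(a/c).
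\end{equation}

Now we pair the four points in another way. Suppose $a\ne b$ and $c\ne d$, and put $\lambda=1-c/d$, $\mu=a/b-1$. The vector
$$Y=\lambda(v_0+av)+\mu(v_0+cv')=\tfrac{\lambda a}b(v_0+bv)+\tfrac{\mu c}d(v_0+dv')$$
lies in the subspaces of both chains $(ac)$ and $(bd)$. With $z=a/c$ and $z'=b/d$ one has $\bar\lambda\mu=\lambda\bar\mu z/z'$, so
$$\langle Y,Y\rangle=\epsilon\lambda\bar\mu\Big(1-rz+\frac{z-r}{z'}\Big).$$
These chains therefore meet when $z'=\iota(z)$, where $\iota(z)=(r-z)/(1-rz)\in S^1$. This condition leaves $p=a/d$ free. By \eqref{meet}, antisymmetry and \eqref{potential} we get
$$f(p)+f(p')=f(z)+f(\iota(z))\quad\text{whenever }pp'=z\iota(z),$$
the excluded cases $a=b$ and $c=d$ being trivial.

The map $z\mapsto z\iota(z)$ is continuous and not constant, so its image contains an open arc $\Omega$. Fix $t\in S^1$. If $tpp'\in\Omega$ then $f(tp)+f(p')=f(p)+f(tp')$. So the function $p'\mapsto f(tp')-f(p')$ is constant on every translate of $\Omega$, hence on $S^1$. With $t=b/a$, formula \eqref{potential} gives $F=0$.

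Thus $T$ vanishes on coplanar points, and the proposition is proved for $n=2$.

\subsection{Points in general position}
It remains to treat four points spanning a space $\C^{3,1}$, in which we now work. Let $W$ be a hyperplane of signature $(2,1)$ and let $d\in X$ be outside $W$. The projection of $d$ to $W$ is a negative line. The group $\SU(2)$ of its orthogonal in $W$ fixes $d$, and it is simply transitive on the points of $X$ in $W$. By the coplanar case, $T(\cdot,\cdot,\cdot,d)$ is then a homogeneous 2-cocycle on $\SU(2)$. It vanishes on a chain which is an orbit of the diagonal circle, so its class is zero by (F5). Hence, for $a,b,c$ in $W$,
$$T(a,b,c,d)=\varphi(b,c)-\varphi(a,c)+\varphi(a,b)$$
for an $\SU(2)$-invariant function $\varphi$. As $\SU(2)$ is perfect, $\varphi$ is unique and depends equivariantly on $(d,W)$. It is antisymmetric and additive along chains.

Given a chain $\ell$ in $W$, we may arrange that $(d,\ell)=(d_0,\ell_0)$ and that $W$ is spanned by $e_0,e_1,\sqrt{1-\xi}\,e_2+\sqrt\xi\,e_3$ with $\xi\in(0,1]$. The matrices $\diag(1,u,1,1)$ preserve $(d,W)$. By \eqref{rho}, we have $\varphi(a,b)=\chi_\xi(\rho(a,b,d))$ for $a\neq b$ on $\ell$, where $\chi_\xi:S^1\to\Q/\Z$ is a homomorphism depending only on $\xi$. So for non-coplanar points
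\begin{equation}\label{edges}
T(a,b,c,d)=\chi_{\xi_{ab}}(\rho(a,b,d))+\chi_{\xi_{bc}}(\rho(b,c,d))+\chi_{\xi_{ca}}(\rho(c,a,d)).
\end{equation}
Here $\xi_{ab}$ is the squared sine of the angle between the hyperplanes $(abc)$ and $(abd)$, and similarly for the other edges. Let $(g_{ij})$ be the Gram matrix of lifts of the four points, with determinant $\Delta$ and principal minors $\Delta_{abc}$, etc. The normals to the faces have the inverse Gram matrix, so Jacobi's identity on complementary minors gives
\begin{equation}\label{angle}
\xi_{ab}=-\frac{|g_{ab}|^2\Delta}{\Delta_{abc}\Delta_{abd}}.
\end{equation}

Fix $\gamma\in(-\frac\pi2,\frac\pi2)$ and put $u=-e^{-2i\gamma}$. Let $m_1,m_2,\xi>0$ satisfy
\begin{equation}\label{vieta}
\xi^2-(2m_1+2m_2-4m_1m_2)\xi+\frac{(m_1-m_2)^2}{\cos^2\gamma}=0.
\end{equation}
Consider the Hermitian matrix with zero diagonal and
$$g_{ab}=g_{ac}=g_{ad}=-1,\quad g_{cd}=-m_1,\quad g_{bd}=-m_2,\quad g_{bc}=-\xi e^{i\gamma}\cos\gamma.$$
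One finds
$$\Delta_{abc}=-2\xi\cos^2\gamma,\quad\Delta_{abd}=-2m_2,\quad\Delta_{acd}=-2m_1,\quad\Delta_{bcd}=-2m_1m_2\xi\cos^2\gamma,$$
and \eqref{vieta} gives $\Delta=-4m_1m_2\xi\cos^2\gamma$. The signature is thus $(3,1)$ and the matrix defines a tetrahedron. Its Cartan invariants are $\A(a,b,c)=\A(b,c,d)=\gamma$ and $\A(a,b,d)=\A(a,c,d)=0$. By \eqref{angle} it has $\xi_{bc}=\xi$, $\xi_{cd}=m_1$ and $\xi_{ac}=m_2$. Apply \eqref{edges} to both sides of $T(a,b,c,d)=T(a,c,d,b)$, and multiply by 2 to remove the terms where $\rho=-1$. This gives
\begin{equation}\label{chi}
\chi_\xi(u^2)=\chi_{m_1}(u^2)-\chi_{m_2}(u^2).
\end{equation}

Given $\xi\in(0,1)$ and any sufficiently small $\xi'>0$, the equations
$$m_1-m_2=\sqrt{\xi\xi'}\cos\gamma,\qquad m_1+m_2=1+\sqrt{(1-\xi)(1-\xi')-\xi\xi'\sin^2\gamma}$$
define $m_1,m_2\in(0,1)$ for which $\xi$ and $\xi'$ are the two roots of \eqref{vieta}. By \eqref{chi}, $\chi_\xi(u^2)=\chi_{\xi'}(u^2)$. So $\chi_\xi(u^2)$ is independent of $\xi\in(0,1)$, and \eqref{chi} then shows that it is zero. As $\gamma$ is arbitrary, $\chi_\xi=0$ for all $\xi<1$.

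For fixed non-collinear $a,b,c$, the condition $\xi_{ab}=1$ confines the fourth point to a hyperplane. Hence $T(a,b,c,e)=0$ for all $e$ outside finitely many hyperplanes. The 5-term relation with a generic fifth point gives $T=0$.\qed

\section{From tetrahedra to homology classes}

\subsection{Cones}
Let $j_1,j_2:S\to L$ be the inclusion and the map $\diag(\lambda,\mu,\lambda,B)\mapsto\diag(\lambda,\lambda,\mu,B)$. The cone $\sigma\mapsto(d_0,\sigma)$ is an $S$-equivariant map of degree one from $C(\ell_0)$ to $C/D$ which anticommutes with the boundary. It induces
$$c:H_{k-1}(S)\to H_k(G,L).$$

\begin{proposition}\label{cone}
The map $c$ factors through $H_{k-1}(S,S_0)$. It is onto for $k=2,3$, and $\partial c=\pm(j_{1*}-j_{2*})$.
\end{proposition}
\begin{proof}
A basis element of $J/D$ is a tuple $(d,\sigma)$, where $\sigma$ is a non-constant tuple on a chain $\ell$ and $d\notin\ell$. So up to a shift $J/D$ is induced from the $S$-complex $C(\ell_0)/C^0(\ell_0)$, and $H_k^G(J/D)=H_{k-1}(S,S_0)$. The groups $S$ and $S_0$ have the same commutator subgroup $\SU(n-2)$, so $H_1(S_0)\to H_1(S)$ is injective. Hence $H_{k-1}(S)$ maps onto $H_{k-1}(S,S_0)$ for $k=2,3$.

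The complex $C/J$ is zero in degrees at most 2. So $H_2^G(C/J)=0$, and $H_3^G(C/J)$ is the group of coinvariants of $C_3/(J_3+\partial C_4)$. Proposition \ref{key} says that this group has no non-zero homomorphism to $\Q/\Z$, so it vanishes. This proves that $c$ is onto.

The map $\partial c$ is induced by the chain map $C(\ell_0)\to D$, $\sigma\mapsto\sigma-\varepsilon(\sigma)(d_0)$, where $\varepsilon$ is the augmentation. The first term gives $j_{1*}$. The second gives $j_{2*}$, as one sees by applying the element $w\in G$ with $we_2=e_1$, $we_1=-e_2$ which fixes the other basis vectors: it moves $d_0$ into $\ell_0$ and conjugates $j_1$ to $j_2$.
\end{proof}

\begin{proposition}\label{two}
For $n=2$, the maps $H_2(L)\to H_2(G)$ and $H_3(L)\to H_3(G)$ are onto.
\end{proposition}
\begin{proof}
We must show that $c(z)=0$ when $j_{1*}z=j_{2*}z$. Here $S$ is the circle of the matrices $\diag(\lambda,\lambda^{-2},\lambda)$. The last diagonal entry is a character of $L$, whose compositions with $j_1$ and $j_2$ are $\lambda$ and $\lambda^{-2}$. For $z=\lambda\in H_1(S)$ we get $\lambda^3=1$, that is $\lambda\in S_0$. For $z\in\Lambda^2S$ we get $z=4z$, that is $z=0$.
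\end{proof}

\subsection{Higher dimensions}
\begin{proposition}\label{stable}
For all $n\ge2$, the map $H_3(\SU(2,1))\to H_3(\SU(n,1))$ is onto.
\end{proposition}
\begin{proof}
We use induction and suppose $n\ge3$. Let $G'$ be the stabilizer of the span of $e_0,e_1,e_2$, and let $G''\simeq\SU(n-1,1)$ be the stabilizer of the vector $e_1$. Put $L'=L\cap G'$, $Q'=Q\cap G'$ and $Q_0=\{\diag(\det B^{-1},1,1,B),\ B\in\U(n-2)\}$. Then $Q\subset G''$, and Lemma \ref{split} applies to
$$L'=N\rtimes Q',\qquad G'=\SU(2,1)\rtimes Q_0,\qquad G'\cap G''=wNw^{-1}\rtimes Q_0.$$
The map $H_2(N)\to H_2(\SU(2,1))$ is injective, because by (F2) a class in $H_2(N)$ is determined by its image in $K_2(\C)$ and its pairing with $\A$. So $H_2(G'\cap G'')\to H_2(G')$ is injective.

Let $x\in H_3(G)$. The proof of Proposition \ref{relative} also applies to $(G',L')$ acting on the isotropic lines of $\C^{2,1}$, so $c$ factors through $H_3(G',L')$. Thus the image of $x$ in $H_3(G,L)$ comes from some $c'\in H_3(G',L')$. The class $y=\partial c'\in H_2(L')$ dies in $L$ and in $G'$. By Lemma \ref{split} it lies in $H_2(Q')$ and dies in $Q$. By the previous paragraph it dies in $G'\cap G''$.

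Choose $c''\in H_3(G'\cap G'',Q')$ with boundary $y$. Its image in $H_3(G'',Q)$ has zero boundary, so it comes from some $x''\in H_3(G'')$. The difference $c'-c''$ in $H_3(G',L')$ has zero boundary, so it comes from some $x'\in H_3(G')$. Then $x-x'-x''$ comes from $H_3(L)$.

It remains to see that the classes of $G''$, $L$ and $G'$ come from $\SU(2,1)$. For $G''$ this is the induction hypothesis. For $L$ it follows from Lemma \ref{split}, since $Q\subset G''$ while $N$ and $\zeta(u)$ lie in $\SU(2,1)$. For $G'$ the same lemma leaves only the classes $z\times\diag(u,u,u,u^{-3},1,\dots,1)$ with $z\in H_2(\SU(2,1))$. These come from $L$, by the first assertion of Proposition \ref{two}.
\end{proof}

\section{Computation of the third homology}

\begin{theorem}\label{main}
Let $n\ge2$. The map $H_3(\SU(n,1))\to H_3(\SL(n+1,\C))=K_3(\C)$ is injective. Its image is the subgroup fixed by the involution $g\mapsto{}^t\bar g^{-1}$, and
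$$H_3(\SU(n,1))\simeq K_3^{\ind}(\R)\oplus K_3^M(\C)^-,$$
where the first summand is $H_3(\SU(1,1))$. The group $H_3(\PU(n,1))$ is the quotient of $H_3(\SU(n,1))$ by a finite cyclic group, and it injects into $H_3(\PGL(n+1,\C))$.
\end{theorem}

\begin{corollary}\label{bordism}
Let $E$ be a flat bundle with group $\SU(n,1)$ or $\PU(n,1)$ over a closed oriented 3-manifold, where $n\ge2$.
\begin{itemize}
\item[-] The bundle $E$ bounds a flat bundle with the same group over a compact oriented 4-manifold if and only if its complexification does.
\item[-] It is bordant to the disjoint union of a bundle induced from $\SU(1,1)$ and of flat bundles over 3-tori.
\item[-] If the holonomy lies in $\SU(n,1)$ and has entries in a number field $F$, then $E$ bounds if and only if the Chern-Simons invariants of its conjugates under all embeddings $F\to\C$ vanish in $\C/\Z$.
\end{itemize}
\end{corollary}

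Until Section \ref{end} we take $n=2$. By (F2) we write $H_2(N)=\Z e\oplus K_2(\C)^+$, where $e$ has Euler number 1 and the second summand has Euler number 0. Define
$$\mu:K_2(\C)^+\otimes S^1\to H_3(G),\qquad x\otimes u\mapsto x\times\zeta(u).$$
The circle $Q$ lies in $wNw^{-1}$. So by Proposition \ref{two} and Lemma \ref{split}, $H_3(G)$ is generated by the images of $H_3(N)$ and $\mu$ and by the classes $e\times\zeta(u)$. We first determine the kernel of $\mu$, and then show that the classes $e\times\zeta(u)$ are redundant.

\subsection{The symbols}
\begin{lemma}\label{symbols}
The product $K_2(\C)^+\otimes S^1\to K_3^M(\C)^-$ is onto. Its kernel is generated by the elements $\{u,v\}\otimes v$ with $u,v\in S^1$.
\end{lemma}
\begin{proof}
By (F1) we may work over $\Q$. Write $\C^*\otimes\Q=P\oplus U$, with $P=\R_{>0}$ and $U=S^1\otimes\Q$. Put $\delta(z)=z\wedge(1-z)$, and let $\delta^+(z)\in\Lambda^2P\oplus\Lambda^2U$ and $\delta^-(z)\in P\otimes U$ be its components. The group $K_3^M(\C)$ is the quotient of $\Lambda^3(P\oplus U)$ by the elements $\delta(z)\wedge t$. The anti-invariant part of $\Lambda^3(P\oplus U)$ is $(\Lambda^2P\otimes U)\oplus\Lambda^3U$, which gives surjectivity.

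Let $V$ be the quotient of $K_2(\C)^+\otimes U$ by the elements $\{u,v\}\otimes v$. Define $\Phi:\Lambda^3(P\oplus U)\to V$ to be zero on $\Lambda^3P\oplus(P\otimes\Lambda^2U)$, and by $\Phi(y\wedge u)=\{y\}\otimes u$ for $y\in\Lambda^2P\oplus\Lambda^2U$ and $u\in U$. The relations of $V$ make this well defined on $\Lambda^3U$. If $\Phi$ kills every $\delta(z)\wedge t$, it gives a left inverse of $V\to K_3^M(\C)$ and we are done. For $t\in U$ this holds because $\delta^+(z)=\frac12(\delta(z)+\delta(\bar z))$ vanishes in $K_2(\C)$.

For $t\in P$ put $f_t(z)=\Phi(\delta(z)\wedge t)=\Phi(\delta^-(z)\wedge t)$. This is linear in $t$, and $f_t(\bar z)=-f_t(z)$. Since $\delta(z)\wedge z=0$, we have $f_{|z|}(z)=0$. Like $\delta$, the function $f_t$ satisfies
$$f_t(x)-f_t(y)+f_t\Big(\frac yx\Big)-f_t\Big(\frac{1-x^{-1}}{1-y^{-1}}\Big)+f_t\Big(\frac{1-x}{1-y}\Big)=0.$$
It vanishes on real numbers. Let $x$ be non-real and let $t\ne1$ be close to 1. The triangle inequalities for $0,1,x$ are strict, so there is $y$ with $|y|=t|x|$ and $|1-y|=|1-x|/t$. The last three arguments above have moduli $t,t^2,t$, whence $f_t(x)=f_t(y)$. The same $y$ serves for $\bar x$. So $f_t(x)=f_t(\bar x)=-f_t(x)$, and $f_t(x)=0$. As $P$ is generated by any neighborhood of 1, this holds for all $t$.
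\end{proof}

\begin{proposition}\label{mu}
One has $\sus\mu(x\otimes u)=2x\cdot\{u\}$, and $\sus$ maps the image of $\mu$ isomorphically onto $K_3^M(\C)^-$.
\end{proposition}
\begin{proof}
Put $\alpha(a)=\diag(a,a^{-1},1)$, and expand $\alpha(a)\wedge\alpha(b)\wedge\zeta(u)$ along the three diagonal positions. Terms using at most two positions are killed by $\sus$, and the two others contribute $2\{a,b,u\}$ each. With (F1) and (F2) this gives the formula.

By Lemma \ref{symbols}, it remains to show that $\alpha(u)\wedge\alpha(v)\wedge\zeta(v)=0$ in $H_3(G)$ for $u,v\in S^1$. Note here that $\alpha(u)\wedge\alpha(v)$ is divisible, so its Euler number is zero. Put $\alpha'=w\alpha w^{-1}$ and $\zeta'=w\zeta w^{-1}$. In additive notation $\zeta=2\alpha'-\alpha$ and $\zeta'=2\alpha-\alpha'$. So in the homology of the diagonal torus the class $\beta=\alpha(v)\wedge\zeta(v)$ equals $-\alpha'(v)\wedge\zeta'(v)$. The element $\alpha(v)$ is null-homologous in the perfect group $N$, which $\zeta$ centralizes. Hence $\zeta(u)\wedge\beta=0$ in $H_3(G)$, and in the same way $\zeta'(u)\wedge\beta=0$. As $3\alpha=\zeta+2\zeta'$, we get $\alpha(u^3)\wedge\beta=0$ for all $u$.
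\end{proof}

\subsection{A family of 4-cycles}
\begin{proposition}\label{cycles}
For each $s\in(0,\frac\pi2)$ there is a 4-cycle $z_s$ in the complex of coinvariants $C_G$ such that $\langle\A\cup\A,z_s\rangle=-80\pi s$. It is a sum of boundedly many signed tuples, the bound being independent of $s$.
\end{proposition}
\begin{proof}
We use oriented simplices $[x_0,\dots,x_k]\in\Lambda^{k+1}\Z[X]$. Let $\alt$ send such a simplex to the signed sum of its orderings. One has $\partial\alt=(k+1)\alt\partial$, so $\alt$ sends cycles to cycles. Write $\theta_{ij}=\theta(x_i,x_j)$ and set
$$p[x_0,x_1,x_2,x_3]=\theta_{01}\theta_{23}-\theta_{02}\theta_{13}+\theta_{03}\theta_{12},\qquad\omega=p\circ\partial.$$
The cochain $p$ is invariant under the group $\U(2)\subset\PU(2,1)$ acting linearly on $\C^2$. The number $\omega[x_0,\dots,x_4]$ is the Pfaffian of the matrix $(\theta_{ij})$ bordered by a row of ones. So it does not change when $f_j-f_i$ is added to $\theta_{ij}$, and therefore
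$$\omega[x_0,\dots,x_4]=\A_{012}\A_{034}-\A_{013}\A_{024}+\A_{014}\A_{023}.$$
Grouping the orderings of a 4-simplex $\sigma$ by their middle vertex, we obtain $\langle\A\cup\A,\alt\sigma\rangle=5\cdot8\,\omega(\sigma)$.

For $u,v\in S^1$ put $\tau(u,v)=[(1,0),(u,0),(0,1),(0,v)]$. Let $u=e^{is}$ with $0<s<\pi$, and let $W(u)=[y,a,b,c,d]$, where
$$a=(1,0),\quad b=(u,0),\quad c=(0,1),\quad d=(0,-u),\quad y=\Big(\frac{1+u}2,\frac{1-u}2\Big).$$
The point $y$ lies on the chains $(ac)$ and $(bd)$. With $\phi=(\pi-s)/2$ and $\psi=-s/2$ one has
$$\theta(a,b)=\theta(a,y)=\theta(y,b)=\phi,\qquad\theta(c,d)=\theta(c,y)=\theta(y,d)=\psi,$$
and $\theta$ vanishes on $\{a,b\}\times\{c,d\}$. This gives $p(\tau(u,-u))=\phi\psi$ and $\omega(W(u))=-3\phi\psi$.

By \eqref{rho}, a non-collinear quadruple of distinct points whose last three points are collinear is determined up to $G$ by $(\A_{012},\A_{023})$. This pair is $(-\phi,-\phi)$ for both $(b,y,a,c)$ and $(a,d,b,y)$. It is $(\psi,\psi)$ for both $(d,a,c,y)$ and $(c,y,d,b)$. So modulo $G$ we have $[y,a,b,c]=[y,a,b,d]$ and $[y,a,c,d]=[y,b,c,d]$, whence
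$$\partial W(u)=\tau(u,-u).$$

Modulo $\U(2)$ the function $\tau$ is symmetric, and
$$\partial[(1,0),(u,0),(uu',0),(0,1),(0,v)]=\tau(u',v)-\tau(uu',v)+\tau(u,v).$$
So $\tau(u^2,-u^2)$ and $4\tau(u,-u)$ both differ from $\tau(u,u^4)$ by boundaries. We obtain a chain $V$ with boundedly many terms such that $\partial V=\tau(u^2,-u^2)-4\tau(u,-u)$ modulo $\U(2)$.

Let $s<\frac\pi2$. Since $\phi\psi=-s(\pi-s)/4$, we have
$$\omega(V)=p(\partial V)=-\tfrac{2s(\pi-2s)}4+s(\pi-s)=\tfrac{\pi s}2,\qquad\omega(W(u^2)-4W(u))=-\tfrac{3\pi s}2.$$
The cycle $z_s=\alt(W(u^2)-4W(u)-V)$ has the required properties.
\end{proof}

\subsection{The Euler class}
Let $R\subset H_3(L)$ be the subgroup generated by the images of $H_3(N)$ and $H_3(Q)$ and by the classes $x\times\zeta(u)$ with $x\in K_2(\C)^+$. Let $K$ be the kernel of $H_3(L)\to H_3(G)$.

\begin{proposition}\label{euler}
One has $H_3(L)=R+K$. Hence $H_3(G)$ is generated by the images of $H_3(N)$ and $\mu$.
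\end{proposition}
\begin{proof}
Let $\mathcal B$ be the simplicial set with $k$-simplices $(G\times X)^{k+1}/G$, and let $\mathcal D\subset\mathcal B$ be the part where the points of $X$ are collinear. By the Eilenberg-Zilber theorem and Proposition \ref{relative}, the pair $(\mathcal B,\mathcal D)$ has the homology and cohomology of $(G,L)$.

{\bf Lifting the cycles.} The stabilizer of a non-collinear tuple is the center $Z_3$ of $G$, of order 3. So each complex $C(G)\otimes_G(C/D)_q$ is a sum of copies of $C(G)_{Z_3}$. On the latter, $\sigma\mapsto\sum_{g\in Z_3}(g,\sigma)$ is a null-homotopy of multiplication by 3 on the kernel of the augmentation. As $(C/D)_q=0$ for $q\le1$, two applications of this homotopy lift $9z_s$ to a cycle of $C(G)\otimes_G(C/D)$. The shuffle map then gives a 4-chain $Z_s$ of $\mathcal B$ with boundedly many terms and with boundary in $\mathcal D$. It projects to $9z_s$, modulo collinear and degenerate simplices. Let $k_s\in K$ be the class of $\partial Z_s$.

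{\bf A secondary class.} Put $a=\frac2\pi\A$. This is a real cocycle on $\mathcal B$ with integer values on $\mathcal D$. To $(g,x)\in G\times X$ attach the vector $g\,\widehat{g^{-1}x}=\lambda(g,x)\hat x$, which depends equivariantly on $(g,x)$. For two such pairs, with vectors $v,v'$, the angle
$$\theta(x,x')+\arg\lambda(g,x)-\arg\lambda(g',x')\in\R/2\pi\Z$$
is the argument of $-\langle v,v'\rangle$ if $x\ne x'$, and of $v/v'$ if $x=x'$. So it is $G$-invariant. Lift it to $\R$ and multiply by $\frac2\pi$ to get a real 1-cochain $b$ on $\mathcal B$. Then $\kappa=a-\delta b$ is an integral cocycle. On $\mathcal D$, the reduction of $b$ modulo $\Z$ is a cocycle. Its class is a character $\chi:L\to\R/\Z$, and taking $x=x'\in\ell_0$ shows that $\chi(\zeta(u))=\pm\frac2\pi\arg u$.

Let $\eta\in H^2(L,\Z)$ be the class of $a+\kappa$ on $\mathcal D$. Since $a\cup a-\kappa\cup\kappa=\delta(b\cup a+\kappa\cup b)$, we obtain
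\begin{equation}\label{period}
\langle\eta\cup\chi,k_s\rangle=\langle a\cup a,Z_s\rangle=-\frac{2880\,s}\pi\quad\text{in }\R/\Z.
\end{equation}

{\bf Removing the contribution of $Q$.} Write $\eta=\eta_0+\eta_1$, where $\eta_1$ is the pull-back of $\eta|_Q$ by the projection $L\to Q$. As $H_2(Q)$ is divisible, $\eta_1$ vanishes on $H_2(L)$. So its restriction to the finite simplicial set generated by the simplices of $\partial Z_s$ is a torsion class. These simplicial sets fall into finitely many isomorphism types. Hence there is an integer $m>0$ such that $m\langle\eta_1\cup\chi,k_s\rangle=0$ for all $s$. Put
$$\Psi=m\,\eta_0\cup\chi:H_3(L)\to\R/\Z.$$
By \eqref{period} the subgroup $\Psi(K)$ contains an arc, so $\Psi(K)=\R/\Z$.

{\bf Conclusion.} The map $\Psi$ vanishes on $H_3(N)$ because $\chi|_N=0$, and on $H_3(Q)$ because $\eta_0|_Q=0$. The cocycles $a$ and $\kappa$ are cohomologous over $\R$, so for $x\in H_2(N)$ we have
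$$\Psi(x\times\zeta(u))=2m\langle a,x\rangle\,\chi(\zeta(u)).$$
On $\ell_0$, $a$ is the orientation cocycle, so $\langle a,x\rangle$ is a fixed non-zero multiple of the Euler number of $x$. Therefore $\Psi(R)=0$, and the homomorphism $h(u)=\Psi(e\times\zeta(u))$ has finite kernel.

Let $\Lambda$ be the group of all $u\in S^1$ with $e\times\zeta(u)\in R+K$. By Lemma \ref{split}, every class in $H_3(L)$ is congruent modulo $R$ to some $e\times\zeta(u)$. So $h(\Lambda)=\Psi(K)=\R/\Z$, and $\Lambda$ has finite index in $S^1$. As $S^1$ is divisible, $\Lambda=S^1$.
\end{proof}

\subsection{End of the proof}\label{end}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{euler}, a class in $H_3(\SU(2,1))$ has the form $x+\mu(y)$ with $x\in H_3(N)$. Suppose that it dies in $K_3(\C)$. Applying $\sus$ gives $\mu(y)=0$ by Proposition \ref{mu}, and then $x=0$ by (F3) and (F4). This proves injectivity and the direct sum decomposition for $n=2$. Proposition \ref{stable} and the stability in (F3) give them for all $n$.

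The involution $g\mapsto{}^t\bar g^{-1}$ differs by an inner automorphism from one which fixes $\SU(n,1)$ pointwise, so it fixes the image. It acts on $H_3(\SL(2,\C))$ as conjugation, and on the quotient $K_3^M(\C)$ by $\{a,b,c\}\mapsto-\{\bar a,\bar b,\bar c\}$. If $z\in K_3(\C)$ is fixed, then $\sus(z)\in K_3^M(\C)^-$, so $\sus(z)=\sus\mu(y)$ for some $y$. The class $z-\mu(y)$ is a fixed element of $H_3(\SL(2,\C))$, and it comes from $N$ by (F4).

Finally let $\Gamma$ be $\SU(n,1)$ or $\SL(n+1,\C)$. Both are perfect, with the same center $Z\simeq\Z/(n+1)$. Consider the fibration $B\Gamma\to B(\Gamma/Z)\to K(Z,2)$. The base has $H_1=H_3=0$ and $H_2=Z$, and its $H_4$ is finite cyclic. So $H_3(\Gamma/Z)$ is the quotient of $H_3(\Gamma)$ by the images of two differentials, defined on $Z\otimes H_2(\Gamma)$ and on $H_4(K(Z,2))$. For $\SL(n+1,\C)$ the first one is zero by (F1). By naturality and the injectivity just proved, it is zero for $\SU(n,1)$ as well. The second differentials correspond to each other, and the last assertion follows.
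\end{proof}

\begin{proof}[Proof of Corollary \ref{bordism}]
Oriented bordism agrees with homology in degree 3, which gives the first point. The group $K_2(\C)^+$ is generated by the symbols of two positive numbers and of two numbers of modulus one. These are classes of 2-tori in $N$, which gives the second point. For the third, the class of $E$ in $K_3(\C)$ comes from $K_3(F)$, which maps onto $H_3(\SL(F))$. If all the invariants vanish, (F6) shows that this class is torsion and then that it is zero. The converse holds because every embedding of $F$ extends to an automorphism of $\C$.
\end{proof}

\subsection{An example}
Let $M$ be a closed spherical CR manifold whose holonomy lifts to $\SU(2,1)$ with entries in a CM field, for instance $\Q(i)$ or $\Q(\sqrt{-3})$. Complex conjugation commutes with the embeddings of such a field, so every Galois conjugate of the holonomy again lies in $\SU(2,1)$. The imaginary part of $CS$ changes sign under $g\mapsto{}^t\bar g^{-1}$, so it vanishes on all these conjugates. By (F6) the class of $M$ in $K_3(\C)$ is torsion, as Falbel and Wang observed for their invariant. It is therefore determined by the single number $CS(M)\in\Q/\Z$. Theorem \ref{main} gives this number a geometric meaning: its denominator is the least $k\ge1$ such that $k$ copies of $M$ bound a compact oriented 4-manifold over which the flat $\SU(2,1)$-bundle extends.

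\begin{thebibliography}{99}
\bibitem{ad} R. C. Alperin and R. K. Dennis, $K_2$ of quaternion algebras, J. Algebra 56 (1979).
\bibitem{bt} H. Bass and J. Tate, The Milnor ring of a global field, Lecture Notes in Math. 342 (1973).
\bibitem{bfg} N. Bergeron, E. Falbel and A. Guilloux, Tetrahedra of flags, volume and homology of SL(3), Geom. Topol. 18 (2014).
\bibitem{bbd} M. B\"okstedt, M. Brun and J. Dupont, Homology of $O(n)$ and $O^1(1,n)$ made discrete: an application of edgewise subdivision, J. Pure Appl. Algebra 123 (1998).
\bibitem{borel} A. Borel, Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers, Ann. Scuola Norm. Sup. Pisa 4 (1977).
\bibitem{bravo} C. Bravo, On the homology of special unitary groups over polynomial rings, arXiv:2504.06233.
\bibitem{chs} J. Cheeger and J. Simons, Differential characters and geometric invariants, Lecture Notes in Math. 1167 (1985).
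\bibitem{cs} S. S. Chern and J. Simons, Characteristic forms and geometric invariants, Ann. of Math. 99 (1974).
\bibitem{book} J. Dupont, Scissors congruences, group homology and characteristic classes, World Scientific, 2001.
\bibitem{dps} J. Dupont, W. Parry and C.-H. Sah, Homology of classical Lie groups made discrete II, J. Algebra 113 (1988).
\bibitem{ds} J. Dupont and C.-H. Sah, Scissors congruences II, J. Pure Appl. Algebra 25 (1982).
\bibitem{djs} W. Dwyer, S. Jekel and A. Suciu, Homology isomorphisms between algebraic groups made discrete, Bull. London Math. Soc. 25 (1993).
\bibitem{fw} E. Falbel and Q. Wang, A combinatorial invariant for spherical CR structures, arXiv:1007.5228.
\bibitem{gtz} S. Garoufalidis, D. Thurston and C. Zickert, The complex volume of $\SL(n,\C)$-representations of 3-manifolds, Duke Math. J. 164 (2015).
\bibitem{goldman} W. Goldman, Complex hyperbolic geometry, Oxford University Press, 1999.
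\bibitem{ht} K. Hutchinson and L. Tao, The third homology of the special linear group of a field, J. Pure Appl. Algebra 213 (2009).
\bibitem{marche} J. March\'e, Geometric interpretation of simplicial formulas for the Chern-Simons invariant, arXiv:1011.3139.
\bibitem{ms} A. Merkurjev and A. Suslin, The group $K_3$ for a field, Math. USSR-Izv. 36 (1991).
\bibitem{mm} B. Mirzaii and F. Mokari, Bloch-Wigner theorem over rings with many units II, arXiv:1108.5452.
\bibitem{neumann} W. Neumann, Extended Bloch group and the Cheeger-Chern-Simons class, Geom. Topol. 8 (2004).
\bibitem{ps} W. Parry and C.-H. Sah, Third homology of $\SL(2,\R)$ made discrete, J. Pure Appl. Algebra 30 (1983).
\bibitem{sah1} C.-H. Sah, Homology of classical Lie groups made discrete I, Comment. Math. Helv. 61 (1986).
\bibitem{sah3} C.-H. Sah, Homology of classical Lie groups made discrete III, J. Pure Appl. Algebra 56 (1989).
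\bibitem{sw} C.-H. Sah and J. Wagoner, Second homology of Lie groups made discrete, Comm. Algebra 5 (1977).
\bibitem{suslin} A. Suslin, Homology of $GL_n$, characteristic classes and Milnor K-theory, Lecture Notes in Math. 1046 (1984).
\end{thebibliography}
\end{document}
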